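\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\PH}{\operatorname{PH}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\def\TT{{\mathbb T}}
\def\RR{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cZ{{\mathcal Z}}

\title[Equilibrium $u$-states of generic diffeomorphisms]
{Equilibrium $u$-states of generic diffeomorphisms:\\ a phase rule and a counterexample}
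\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ures, Viana, Yang and Yang proposed to show that, for any given H\"older potential, a generic partially hyperbolic diffeomorphism has finitely many ergodic equilibrium $u$-states. We prove this, with uniqueness, for every smooth potential without flat points, in every $C^r$ topology and with no hypothesis on the center bundle. We also show that the statement is false in general, even for smooth potentials and Anosov diffeomorphisms of the $3$-torus. The first result is a case of a Gibbs phase rule, which holds as well for the classical equilibrium states of generic diffeomorphisms of any closed manifold.
\end{abstract}

\maketitle

\section{Introduction}

A H\"older potential on a mixing hyperbolic basic set has exactly one \emph{equilibrium state}, and that measure is fully supported and exponentially mixing. This theorem from the 1970s is due to Sinai, Ruelle and Bowen (see \cite{Bow75,Rue78}), and much effort has gone into finding out what remains of it without uniform hyperbolicity. For example, Buzzi, Crovisier, Sarig~\cite{BCS22,BCS25} proved that $C^\infty$ surface diffeomorphisms with positive entropy have finitely many ergodic measures of maximal entropy, and that these mix exponentially up to a period.

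A partially hyperbolic diffeomorphism $f:M\to M$ comes with a second variational problem, in which only the entropy created along the strong-unstable foliation $\cF^{uu}$ is counted. This is the \emph{$u$-entropy} $h_\mu(f,\cF^{uu})$. An invariant probability measure that maximizes
\begin{equation}\label{eq.variational}
h_\mu(f,\cF^{uu})+\int_M\phi\,d\mu
\end{equation}
is an \emph{equilibrium $u$-state} of the potential $\phi$. By Hu, Hua, Wu~\cite{HHW17} and Hu, Wu, Zhu~\cite{HWZ21}, such measures exist whenever $\phi$ is continuous.

Ures, Viana, Yang, Yang~\cite{UVYY} started a systematic study of these measures, and set the following goal for it.

\medskip
\noindent\textbf{Problem.} Given a H\"older potential, show that a generic partially hyperbolic diffeomorphism has only finitely many ergodic equilibrium $u$-states, and that they are rapidly mixing.
\medskip

They obtained finiteness for $\phi\equiv0$, for maps that factor over an Anosov automorphism and whose center is mostly contracting in a suitable sense. Related results also rely on some control of the center direction, or on additional structure. See Climenhaga, Pesin, Zelerowicz~\cite{CPZ20} and Mongez, Pacifico~\cite{MP24} for uniqueness and finiteness theorems, and Buzzi, Shi, Yang, Yang~\cite{BSYY26} and Humbert~\cite{Hum26} for recent constructions of Margulis measures.

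Here we show that the answer to the finiteness question depends on the potential. Call $x$ a \emph{flat point} of a $C^\infty$ function $\phi$ if all the derivatives of $\phi$, of every order $\ge1$, vanish at $x$. Morse functions have no flat points, and neither do non-constant real-analytic functions. Throughout, $M$ is a closed connected manifold of dimension $d$, $r\in\{1,2,\dots,\infty\}$, and a property is \emph{generic} if it holds on a residual set.

\begin{main}\label{main.A}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\phi\in C^\infty(M)$ have no flat points. Then a $C^r$-generic partially hyperbolic diffeomorphism has exactly one equilibrium $u$-state for $\phi$.
\item[(b)] Let $M$ be a real-analytic submanifold of a Euclidean space. For a $C^r$-generic partially hyperbolic diffeomorphism, every polynomial which is not constant on $M$ has finitely many ergodic equilibrium $u$-states.
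\item[(c)] Let $f_0$ be a partially hyperbolic Anosov diffeomorphism of $\TT^d$ whose strong-unstable bundle is smaller than its unstable bundle. Then there are $\phi\in C^\infty(\TT^d)$ and a $C^1$-neighborhood of $f_0$ in which, for $C^r$-generic $f$, the equilibrium $u$-states of $\phi$ are precisely the invariant measures of a horseshoe. Uncountably many of them are ergodic.
\end{enumerate}
\end{main}

Parts (a) and (b) assume nothing about the dimension, integrability or Lyapunov exponents of the center, nor about the size of the potential. Part (c) shows that the Problem, as stated, has a negative answer, already on $\TT^3$. It refutes the mixing assertion as well: a horseshoe carries ergodic measures with an irrational rotation as a factor, and these do not mix even up to a period. The classical equilibrium state of the same potential is unique, so here the $u$-formalism is the less rigid of the two.

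Parts (a) and (b) follow from a \emph{phase rule} (Theorem~\ref{main.B}): for generic $f$, at most $k+1$ ergodic equilibrium $u$-states coexist at any non-constant member of a given $k$-parameter family of non-flat potentials. The proof applies equally to classical equilibrium states, with no hyperbolicity of any kind. For instance, given a Morse function on any closed manifold, a $C^\infty$-generic diffeomorphism has exactly one equilibrium state for it.

Uniqueness for a fixed map and a generic continuous potential is a classical consequence of the convexity of the pressure, and convexity also underlies the Gibbs phase rule for lattice systems; see Ruelle~\cite{Rue78} and Israel~\cite{Isr79}. Our use of it is modelled on the work of Ma\~n\'e~\cite{Man96} and Bernard, Contreras~\cite{BC08} on minimizing measures of Lagrangians. In all these works one may perturb the potential, while in the Problem it is prescribed. We get around this by moving $f$ inside its own conjugacy class. That changes no entropies, and it amounts to replacing $\phi$ with $\phi\circ h$. What remains is to deal with the measures carried by the critical set of $\phi$, which such perturbations do not detect to first order.

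Part (c) rests on a different fact (Theorem~\ref{main.C}): for generic maps near $f_0$, \emph{every} ergodic measure of small entropy has zero $u$-entropy. We prove it by the transversality method of dimension theory, in the spirit of Pollicott, Simon~\cite{PS95}. It implies that smooth potentials may \emph{freeze}: below some temperature the equilibrium $u$-states are just the maximizing measures. In the classical formalism of an Anosov map, this can only happen for potentials that are not H\"older; see Chazottes, Kucherenko, Quas~\cite{CKQ25} for freezing transitions in symbolic dynamics.

Two parts of the Problem are not settled in this paper. Our positive results exclude constant potentials, and so they say nothing about measures of maximal $u$-entropy. Nor do we prove any mixing property for the measure in part (a).

The paper is arranged as follows. Section~\ref{s.definitions} contains the definitions and the statements of Theorems~\ref{main.B}, \ref{main.C} and \ref{main.D}, which together imply Theorem~\ref{main.A}. These three results are proved in Sections~\ref{s.phase}, \ref{s.small} and \ref{s.frozen}, respectively. Section~\ref{s.example} gives an elementary non-transitive example in which finiteness fails on a whole open set. Two estimates from hyperbolic theory are proved in the appendix.

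\section{Definitions and statements}\label{s.definitions}

\subsection{Partial hyperbolicity}

A diffeomorphism $f$ is \emph{partially hyperbolic} if there are a continuous $Df$-invariant splitting $TM=E^{cs}\oplus E^{uu}$, a Riemannian metric and a number $\omega<1$ such that
$$
\max\{1,\|Df(x)v\|\}\le\omega\,\|Df(x)w\|
$$
for all $x$ and all unit vectors $v\in E^{cs}_x$ and $w\in E^{uu}_x$. The bundle $E^{uu}$ is tangent to a unique invariant foliation $\cF^{uu}=\cF^{uu}_f$. Compact parts of its leaves vary continuously, in the $C^1$ topology, with the point and with $f$.

We fix $\dim E^{uu}\ge1$ and write $\PH^r(M)$ for the corresponding set of $C^r$ diffeomorphisms. It is an open subset of the Polish group $\Diff^r(M)$, and it is invariant under conjugation.

\subsection{Equilibrium $u$-states}

Let $\mu$ be an invariant probability measure, and $\xi$ be an increasing measurable partition subordinate to $\cF^{uu}$. The $u$-entropy is
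$$
h_\mu(f,\cF^{uu})=H_\mu(f^{-1}\xi\mid\xi),
$$
which does not depend on $\xi$. We use the following facts, for which we refer to \cite{HHW17,HWZ21,Yan21}.
\begin{enumerate}
\item[(U1)] $0\le h_\mu(f,\cF^{uu})\le h_\mu(f)$, and the $u$-entropy of $\mu$ is the average of the $u$-entropies of its ergodic components.
\item[(U2)] The $u$-entropy is invariant under $C^1$ conjugacy. It vanishes if some set of full measure meets each leaf of $\cF^{uu}$ in at most one point.
\item[(U3)] The $u$-entropy is an upper semi-continuous function of the pair $(f,\mu)$, for the $C^1$ and weak$^*$ topologies (Yang~\cite{Yan21}).
\end{enumerate}
By (U3), the maximum of \eqref{eq.variational} is attained for every continuous $\phi$. By (U1), almost every ergodic component of an equilibrium $u$-state is an equilibrium $u$-state. Classical \emph{equilibrium states} are defined with $h_\mu(f)$ in place of the $u$-entropy. A \emph{maximizing measure} is an invariant probability measure that maximizes $\int\phi\,d\mu$.

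\subsection{Non-flat families}

Let $k\ge0$ and $\phi_0,v_1,\dots,v_k\in C^\infty(M)$. Put
$$
\phi_t=\phi_0+t_1v_1+\dots+t_kv_k\quad(t\in\RR^k),
\qquad W=\operatorname{span}\{1,\phi_0,v_1,\dots,v_k\}.
$$
We call $(\phi_t)$ a \emph{non-flat family} if no non-constant element of $W$ has a flat point. Any family of real-analytic functions is non-flat. So is a single function $\phi$ without flat points ($k=0$), and so is the family $t\phi$ of its multiples ($k=1$).

\begin{main}\label{main.B}
Let $(\phi_t)_{t\in\RR^k}$ be a non-flat family.
\begin{enumerate}
\item[(a)] For generic $f\in\PH^r(M)$, and for every $t$ such that $\phi_t$ is not constant, the convex set of equilibrium $u$-states of $\phi_t$ has dimension at most $k$. In particular, it contains at most $k+1$ ergodic measures.
\item[(b)] The same is true of the classical equilibrium states, for generic $f\in\Diff^r(M)$.
\end{enumerate}
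\end{main}

Theorem~\ref{main.A}(a) is the case $k=0$. To get Theorem~\ref{main.A}(b), apply Theorem~\ref{main.B} to the space of polynomials of degree at most $n$, and intersect the residual sets over all $n$. Part (b) of Theorem~\ref{main.B} does not assert existence, but for $r=\infty$ existence is a theorem of Newhouse~\cite{New89}.

\subsection{Anosov maps with a weak-unstable direction}

Let $f_0:\TT^d\to\TT^d$ be a $C^1$ Anosov diffeomorphism with a dominated splitting
$$
T\TT^d=E^s\oplus E^{wu}\oplus E^{uu},
$$
where $E^u=E^{wu}\oplus E^{uu}$ is the unstable bundle and both of its summands are non-zero. We regard $f_0$ and nearby maps as partially hyperbolic, with $E^{cs}=E^s\oplus E^{wu}$. The simplest example is an automorphism of $\TT^3$ with eigenvalues $0<\lambda_1<1<\lambda_2<\lambda_3$.

\begin{main}\label{main.C}
There are $\kappa>0$, a $C^1$-neighborhood $\cU$ of $f_0$ and, for each $r$, a residual subset $\cR^r$ of $\cU\cap\Diff^r(\TT^d)$ with the following property. If $f\in\cR^r$ and $\mu$ is an ergodic measure of $f$ with $h_\mu(f)<\kappa$, then $h_\mu(f,\cF^{uu})=0$.
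\end{main}

\begin{main}\label{main.D}
Let $\psi$ be a continuous function all of whose maximizing measures for $f_0$ have entropy less than $\kappa$. Then there are $\beta_0>0$ and a $C^1$-neighborhood $\cU'\subset\cU$ of $f_0$ such that, for all $f\in\cR^r\cap\cU'$ and $\beta\ge\beta_0$, the equilibrium $u$-states of $\beta\psi$ are exactly the maximizing measures of $\psi$ for $f$.
\end{main}

\section{Proof of Theorem~\ref{main.B}}\label{s.phase}

We prove both parts at once. In case (a), let $\cD=\PH^r(M)$ and $e(f,\mu)=h_\mu(f,\cF^{uu})$. In case (b), let $\cD=\Diff^r(M)$ and $e(f,\mu)=h_\mu(f)$. For $\psi\in C^0(M)$, put
$$
P(f,\psi)=\sup_\mu\Big(e(f,\mu)+\int\psi\,d\mu\Big),
$$
and let $\Eq(f,\psi)$ be the set of invariant probability measures that attain the supremum. In both cases $e(f,\cdot)$ is bounded and affine, and it vanishes on the invariant probability measure $\delta_O$ of any periodic orbit $O$. Invariance under conjugacy gives
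\begin{equation}\label{eq.conjugacy}
\Eq(hfh^{-1},\psi)=h_*\Eq(f,\psi\circ h)\quad\text{for every }h\in\Diff^r(M).
\end{equation}

The main step concerns a single conjugacy class.

\begin{proposition}\label{p.class}
Let $f\in\cD$ have finitely many periodic points of each period. Then, for generic $h\in\Diff^r(M)$, the set $\Eq(f,\phi_t\circ h)$ has dimension at most $k$ for every $t$ such that $\phi_t$ is not constant.
\end{proposition}

We keep such an $f$ fixed until the proposition is proved. Let $w=\dim W$. We may assume that $w\ge2$, for otherwise every $\phi_t$ is constant.

\subsection{First order perturbations}

Fix a sequence $X_1,X_2,\dots$ of smooth vector fields that is dense in the space of continuous vector fields. For a finite signed measure $\nu$, define
$$
\gamma_{t,h}(\nu)=\Big(\Big(\int v_i\circ h\,d\nu\Big)_{1\le i\le k},\
\Big(\int(X_j\phi_t)\circ h\,d\nu\Big)_{j\ge1}\Big),
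$$
where $X\phi=d\phi(X)$. Let $\gamma^N_{t,h}(\nu)\in\RR^{k+N}$ be the truncation to $j\le N$.

We need the following theorem about convex functions (see Alberti, Ambrosio, Cannarsa~\cite{AAC92}): if $F$ is convex on an open convex subset of $\RR^n$, then the set of points where its subdifferential has dimension at least $m$ has Hausdorff dimension at most $n-m$.

\begin{lemma}\label{l.rank}
For generic $h$ and every $t\in\RR^k$, the set $\gamma_{t,h}(\Eq(f,\phi_t\circ h))$ does not contain $k+2$ affinely independent points.
\end{lemma}

\begin{proof}
Let $T(\psi)$ be the set of $f$-invariant probability measures $\mu$ such that
\begin{equation}\label{eq.tangent}
P(f,\psi')\ge P(f,\psi)+\int(\psi'-\psi)\,d\mu\quad\text{for all }\psi'\in C^0(M).
\end{equation}
It contains $\Eq(f,\psi)$. Since $P(f,\cdot)$ is continuous, the relation $\mu\in T(\psi)$ is closed.

For $N\ge1$, let $\cB_N$ be the set of $h$ for which there are $t$ with $|t|\le N$ and $\mu_0,\dots,\mu_{k+1}\in T(\phi_t\circ h)$ such that the simplex with vertices $\gamma^N_{t,h}(\mu_i)$ has $(k+1)$-dimensional volume at least $1/N$. By compactness, $\cB_N$ is closed. Every $h$ that violates the conclusion lies in some $\cB_N$. So it is enough to show that $\cB_N$ has empty interior.

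Suppose that $h$ is an interior point. For $a\in\RR^N$, let $\Phi_a$ be the time-one map of $\sum_ja_jX_j$, and put $h_a=\Phi_a\circ h$. Consider
$$
F(t,a)=P(f,\phi_t\circ h_a)=\sup_\mu\big(e(f,\mu)+F_\mu(t,a)\big),
\qquad F_\mu(t,a)=\int\phi_t\circ\Phi_a\circ h\,d\mu .
$$
The function $(t,a,z)\mapsto\phi_t(\Phi_a(z))$ is smooth. So the second derivatives of $F_\mu$ on $\{|t|<N+1,\ |a|<1\}$ are bounded independently of $\mu$, and there is $A$ such that $\tilde F=F+A(|t|^2+|a|^2)$ is convex on this set.

If $\mu\in T(\phi_t\circ h_a)$ then, by \eqref{eq.tangent}, the function $F-F_\mu$ has a minimum at $(t,a)$. Therefore $\nabla F_\mu(t,a)+2A(t,a)$ is a subgradient of $\tilde F$ at that point. Moreover,
$$
\nabla F_\mu(t,a)-\gamma^N_{t,h_a}(\mu)\to0\quad\text{as }a\to0,
$$
uniformly in $\mu$ and $|t|\le N$, and both terms are uniformly bounded.

For all small $a$ we have $h_a\in\cB_N$. By the previous paragraph, for each small $a$ there is then some $t$ such that the subdifferential of $\tilde F$ at $(t,a)$ has dimension at least $k+1$. The set of such points has Hausdorff dimension at most $(k+N)-(k+1)=N-1$. Its projection cannot contain a neighborhood of $0$ in $\RR^N$, and we have a contradiction.
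\end{proof}

\subsection{Orbits in the critical set}

Let $\Crit(\phi)$ denote the set of critical points of $\phi$, and put $L=d+w$.

\begin{lemma}\label{l.critical}
For generic $h$ and every non-constant $\phi\in W$, every $f$-orbit contained in $h^{-1}(\Crit(\phi))$ is periodic, with period less than $L$.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere in a complement of the constants in $W$, so that $\dim S=w-2$. It suffices to consider $\phi\in S$. Put
$$
Z=\{(\phi,z_1,\dots,z_L)\in S\times M^L:\ z_1,\dots,z_L\in\Crit(\phi)\}.
$$
Fix a finite atlas. A critical point $z_j$ of $\phi$ is not flat. So, in a chart, there is a multi-index $\alpha_j$ with $|\alpha_j|\ge1$ such that $\partial^{\alpha_j}\phi$ vanishes at $z_j$ and its differential does not. For each choice of charts and multi-indices, these conditions for $j=1,\dots,L$ define a submanifold of $S\times M^L$ of codimension $L$. Thus $Z$ is covered by countably many such submanifolds.

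The points which are not periodic of period less than $L$ are covered by countably many closed balls $B$ such that $f(B),\dots,f^L(B)$ are pairwise disjoint. Fix one of these balls. The set of $h$ such that
\begin{equation}\label{eq.inZ}
(\phi,h(f(x)),\dots,h(f^L(x)))\in Z\quad\text{for some }(\phi,x)\in S\times B
\end{equation}
is closed. We have to show that it has empty interior.

Let $h$ be given. Choose smooth vector fields $Y_1,\dots,Y_q$ that span every tangent space, and smooth functions $\chi_1,\dots,\chi_L$ with disjoint supports such that $\chi_j=1$ near $h(f^j(B))$. For $b\in\RR^{qL}$, let $\Psi_b$ be the time-one map of $\sum b_{ij}\chi_jY_i$, and put $h_b=\Psi_b\circ h$. The map
$$
(\phi,x,b)\mapsto(\phi,h_b(f(x)),\dots,h_b(f^L(x)))
$$
is a $C^1$ submersion for $x$ near $B$ and $b$ near $0$. Hence the preimage of $Z$ is covered by countably many $C^1$ manifolds of dimension
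$$
(w-2)+d+qL-L<qL.
$$
Its projection to the variable $b$ has zero Lebesgue measure. So $h_b$ does not satisfy \eqref{eq.inZ} for almost every small $b$.
\end{proof}

To each periodic orbit $O$ of $f$ we associate the linear functional
$$
\ell_{O,h}:W\to\RR,\qquad\ell_{O,h}(\psi)=\int\psi\circ h\,d\delta_O .
$$

\begin{lemma}\label{l.periodic}
For generic $h$, any $m\le w$, and any distinct periodic orbits $O_1,\dots,O_m$, the functionals $\ell_{O_1,h},\dots,\ell_{O_m,h}$ are linearly independent.
\end{lemma}

\begin{proof}
There are countably many choices of orbits, and for each of them independence is an open condition on $h$. We prove density by induction on $m$. The case $m=1$ is clear, because $1\in W$.

Let $2\le m\le w$, and suppose that the first $m-1$ functionals are independent. Choose a non-zero $\psi\in W$ in the intersection of their kernels. Then $\psi$ is not constant, and so it is not constant on any open set. Perturbing $h$ near a single point of $O_m$, we can make $\ell_{O_m,h}(\psi)\ne0$ without changing the other functionals.
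\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.class}]
Take $h$ satisfying the conclusions of the three lemmas, and $t$ such that $\phi_t$ is not constant. By Lemma~\ref{l.rank}, it is enough to show that the affine map $\gamma_{t,h}$ is injective on the convex set $\Eq(f,\phi_t\circ h)$. Let $\mu,\mu'$ be elements of that set such that $\nu=\mu-\mu'$ satisfies $\gamma_{t,h}(\nu)=0$.

Since the $X_j$ are dense, $\int d\phi_t(X)\,d(h_*\nu)=0$ for every continuous vector field $X$. Hence $\nu$ vanishes outside $h^{-1}(\Crit(\phi_t))$. The support of $|\nu|$ is invariant. So, by Lemma~\ref{l.critical} and the hypothesis on $f$, it is finite:
$$
\nu=\sum_{i=1}^mc_i\,\delta_{O_i},\qquad c_i\ne0,\qquad\sum_{i=1}^mc_i=0,
$$
where the $O_i$ are distinct periodic orbits. Suppose that $m>0$.

Each $O_i$ has positive measure for $\mu$ or for $\mu'$. Since $e(f,\cdot)$ is affine, it follows that $\delta_{O_i}\in\Eq(f,\phi_t\circ h)$. As $e(f,\delta_{O_i})=0$, this means that
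\begin{equation}\label{eq.samevalue}
\ell_{O_i,h}(\phi_t)=P(f,\phi_t\circ h)\quad\text{for }i=1,\dots,m.
\end{equation}
So all the $\ell_{O_i,h}$ vanish on the non-zero element $\phi_t-P(f,\phi_t\circ h)$ of $W$. By Lemma~\ref{l.periodic}, this forces $m<w$, and then the $\ell_{O_i,h}$ are independent.

On the other hand, $\sum c_i\ell_{O_i,h}$ vanishes on the constants, on $\phi_t$ by \eqref{eq.samevalue}, and on $v_1,\dots,v_k$ because $\gamma_{t,h}(\nu)=0$. These functions span $W$, which contradicts independence. Hence $\nu=0$.
\end{proof}

\subsection{From conjugacy classes to generic maps}

Both $e$ and $P$ are Borel functions. In case (a) they are even upper semi-continuous, by (U3). In case (b), the entropy is the supremum of $\inf_n\frac1nH_\mu(\bigvee_{j<n}f^{-j}\eta)$ over a fixed sequence of finite Borel partitions $\eta$ with diameters going to zero. The pressure is obtained by countably many limit operations from the partition functions over $(n,\varepsilon)$-separated sets, and those are lower semi-continuous in $(f,\psi)$.

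Let $\cB$ be the set of $f\in\cD$ for which the conclusion of Theorem~\ref{main.B} fails. It is the projection of the Borel set of all $(f,t,\mu_0,\dots,\mu_{k+1})$ such that $\phi_t$ is not constant and the $\mu_i$ are affinely independent elements of $\Eq(f,\phi_t)$. Thus $\cB$ is analytic, and so is
$$
\tilde\cB=\{(h,f)\in\Diff^r(M)\times\cD:\ hfh^{-1}\in\cB\}.
$$
Analytic sets have the Baire property. For such a subset of a product of Polish spaces, the Kuratowski--Ulam theorem says that it is meager if and only if its generic section, in either variable, is meager (see \cite[8.41 and 21.6]{Kec95}).

By the Kupka--Smale theorem, a generic $f\in\cD$ has finitely many periodic points of each period. For such $f$, the section $\{h:(h,f)\in\tilde\cB\}$ is meager, by Proposition~\ref{p.class} and \eqref{eq.conjugacy}. Hence $\tilde\cB$ is meager, and so there is $h$ for which $h^{-1}\cB h$ is meager. Conjugation by $h$ is a homeomorphism of $\cD$. Therefore $\cB$ is meager.

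Distinct ergodic measures are mutually singular, and so they are affinely independent. This gives the bound $k+1$ and completes the proof of Theorem~\ref{main.B}.

\begin{remark}
The bound cannot be lowered in general. Let $f$ be a circle diffeomorphism whose non-wandering set consists of hyperbolic fixed points $p_0,\dots,p_k$. Take trigonometric polynomials with $v_i(p_j)=\delta_{ij}$, and a non-constant one $\phi_0$ vanishing at every $p_j$. For every map near $f$, there is $t$ near $0$ such that $\phi_t$ takes the same value at all $k+1$ fixed points. Each of them then carries an equilibrium state.
\end{remark}

\section{Measures of small entropy}\label{s.small}

In this section we prove Theorem~\ref{main.C}. Typical points of all the measures of small entropy can be collected in countably many compact sets of small complexity. We show that, generically, none of these sets contains two points of the same strong-unstable leaf.

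\subsection{Uniform constants}

We use the flat metric on $\TT^d$, and write $q-p\in\RR^d$ for the short vector joining two nearby points. The letter $C$ denotes constants that depend only on $f_0$ and may change from line to line. The number $\theta\in(0,1)$ also depends only on $f_0$, and is taken close enough to $1$ to serve in all the estimates below. Bundles without a subscript are those of $f_0$. Fix $\alpha\in(0,1)$ such that every unit vector of $E^{wu}$ is at distance at least $2\alpha$ from $E^{uu}$. The next lemma is proved in the appendix.

\begin{lemma}\label{l.cones}
There is $\varepsilon_0>0$ with the following property. Let $x\in\TT^d$, $n\ge1$, and let $M_j,M'_j$ be matrices within $\varepsilon_0$ of $Df_0(f_0^j(x))$ for $-n\le j<0$. Let $F$ and $F'$ be the images of $E^{uu}(f_0^{-n}(x))$ under $M_{-1}\cdots M_{-n}$ and $M'_{-1}\cdots M'_{-n}$, respectively. Then
\begin{enumerate}
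\item $\angle(F,E^{uu}(x))\le\alpha/4$;
\item $\angle(F,F')\le C\sum_{j=-n}^{-1}\theta^{|j|}\|M_j-M'_j\|$;
\item if $\angle(v,E^{uu}(f_0^{-n}(x)))\le\varepsilon_0$ then $\angle(M_{-1}\cdots M_{-n}v,F)\le C\theta^n$.
\end{enumerate}
\end{lemma}

By standard hyperbolic theory (see \cite{KH95}), we may choose $\delta>0$, and then a $C^1$-neighborhood $\cU$ of $f_0$, such that every $f\in\cU$ is Anosov with uniform constants and satisfies the following.
\begin{enumerate}
\item[(A1)] There is a homeomorphism $h_f$, within $\delta/4$ of the identity and depending continuously on $f$, such that $h_f\circ f_0=f\circ h_f$. Moreover $h_{f_0}=\id$.
\item[(A2)] If $d(f^j(p),f^j(q))\le\delta$ for all $|j|\le n$, then $d(p,q)\le C\theta^n$.
\item[(A3)] If $d(p,x)\le2\delta$, then $\|Df(p)-Df_0(x)\|\le\varepsilon_0$, and the unit vectors of $E^{wu}_f(p)$ are at distance at least $\alpha$ from $E^{uu}(x)$.
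\item[(A4)] If $d(p,x)\le2\delta$ and $0<d^{uu}_f(p,q)\le\delta$, then $\angle(q-p,E^{uu}(x))\le\varepsilon_0$ and $d^{uu}_f(p,q)\le2|q-p|$.
\end{enumerate}
Here $d^{uu}_f$ is the distance along $\cF^{uu}_f$, taken to be infinite for points on different leaves. Put
$$
\kappa=\tfrac15|\log\theta|.
$$

Given $g\in\cU$ and a smooth vector field $X$ with $|X|\le1$, define $g_s=g\circ(\id+sX)$ for small $s$. Writing $z_j=g^j(z)$, and $X=X^s+X^u$ for the decomposition along $E^s_g\oplus E^u_g$, put
\begin{equation}\label{eq.zeta}
\zeta_g(z)=\sum_{j<0}Dg^{-j}(z_j)X^s(z_j)-\sum_{j\ge0}Dg^{-j}(z_j)X^u(z_j).
\end{equation}
The term of index $j$ has norm at most $C\theta^{|j|}$. So $\zeta_g(z)$ is continuous in $(g,z)$ and $|\zeta_g|\le C$. This field is the velocity of the conjugacy, as shown by the next lemma, whose proof is also in the appendix.

\begin{lemma}\label{l.response}
As $s,s'\to0$, and uniformly in $x\in\TT^d$,
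$$
h_{g_{s'}}(x)-h_{g_s}(x)=(s'-s)\big(\zeta_g(h_g(x))+o(1)\big).
$$
\end{lemma}

\subsection{Thin sets}

Let $N$ be a large integer, depending only on $f_0$. The conditions on it appear in the proof of Lemma~\ref{l.local}. Let $\Per_N$ be the finite set of periodic points of $f_0$ with period at most $N$.

An \emph{$n$-cell} is a set any two of whose points satisfy $d(f_0^j(x),f_0^j(x'))\le\delta/2$ for all $|j|\le n$. We call a compact set $G\subset\TT^d$ \emph{thin} if
\begin{enumerate}
\item[(T1)] $G$ can be covered by $O(e^{2\kappa n})$ $n$-cells, as $n\to\infty$;
\item[(T2)] no point of $G$ has its $\alpha$-limit set for $f_0$ contained in $\Per_N$.
\end{enumerate}
The image of a thin set under an iterate of $f_0$ is thin.

\begin{lemma}\label{l.thin}
There is a countable family of thin sets such that every non-atomic ergodic measure $\mu$ of $f_0$ with $h_\mu(f_0)<\kappa$ gives full mass to the union of an increasing sequence of sets in the family.
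\end{lemma}

\begin{proof}
Metrize the weak$^*$ topology on all probability measures so that balls are convex. Consider the closed balls $\cN$, with rational radius and center in a fixed countable dense set, such that
\begin{itemize}
\item every $f_0$-invariant measure in $\cN$ has entropy less than $\kappa$;
\item every measure in $\cN$ gives mass less than $1/2$ to $\Per_N$.
\end{itemize}
For such a ball and $m\ge1$, define the compact set
$$
G(\cN,m)=\Big\{x:\ \frac1{2n+1}\sum_{|j|\le n}\delta_{f_0^j(x)}\in\cN\ \text{ for all }n\ge m\Big\}.
$$
If the $\alpha$-limit set of $x$ lies in $\Per_N$, every accumulation point of these empirical measures gives mass at least $1/2$ to $\Per_N$. So the second condition on $\cN$ gives (T2).

To check (T1), let $E_n\subset G(\cN,m)$ be a maximal $\delta/4$-separated set for the distance $\max_{|j|\le n}d(f_0^j(x),f_0^j(x'))$. The $\delta/4$-balls around its points are $n$-cells that cover $G(\cN,m)$. The average of the empirical measures over $E_n$ lies in $\cN$, by convexity. Suppose that $\#E_n\ge e^{(2n+1)\kappa}$ along a subsequence. Misiurewicz's proof of the variational principle (see \cite[Theorem~8.6]{Wal82}) shows that any accumulation point of the corresponding averages is an invariant measure with entropy at least $\kappa$. This is excluded by the first condition on $\cN$.

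Finally, entropy is upper semi-continuous because $f_0$ is expansive. So any $\mu$ as in the statement lies in the interior of one of the balls $\cN$. By the Birkhoff theorem, $\bigcup_mG(\cN,m)$ has full $\mu$-measure.
\end{proof}

\subsection{Breaking strong-unstable connections}

Fix a thin set $G$ and an integer $l\ge1$. Let $\cZ$ be the set of triples $(f,x,y)$ such that $f\in\cU\cap\Diff^\infty(\TT^d)$, the points $x,y\in G$ are distinct, and
$$
d^{uu}_f(h_f(x),h_f(y))\le l.
$$

\begin{lemma}\label{l.local}
For every $(f,x_*,y_*)\in\cZ$ there are a $C^\infty$-neighborhood $\cV$ of $f$ and a compact neighborhood $Y$ of $(x_*,y_*)$ in $G\times G$ such that
\begin{equation}\label{eq.badset}
\{g\in\cV:\ (g,x,y)\in\cZ\text{ for some }(x,y)\in Y\}
\end{equation}
is nowhere dense.
\end{lemma}

\begin{proof}
\emph{Step 1: the perturbation.} Let $K=1+\sup\|D^2f\|$. For $m\ge1$ put
$$
p=h_f(f_0^{-m}(x_*)),\qquad q=h_f(f_0^{-m}(y_*)),\qquad\rho=|q-p|.
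$$
Then $\rho\to0$ as $m\to\infty$. By (T2), we may let $m\to\infty$ along a subsequence so that $p$ converges to a point which is not $f$-periodic with period at most $N$. Thus we may fix $m$ such that
\begin{itemize}
\item $K\rho$ is as small as we please;
\item for every $g\in\cU$, the map $g^{-m}$ takes strong-unstable distances $\le l$ to distances $\le\delta$;
\item for $0<|j|\le N$, the segment joining $f^j(p)$ to $f^j(q)$ misses the ball $B(q,\rho)$.
\end{itemize}
Choose a unit vector $\tau\in E^{wu}_f(q)$, and a smooth vector field $X$ supported in $B(q,\rho/2)$ such that
$$
X(q)=\tau,\qquad|X|\le1,\qquad\|DX\|\le5/\rho.
$$
In the series \eqref{eq.zeta} for $\zeta_f(p)$, all the terms with $|j|\le N$ vanish. The same is true for $\zeta_f(q)$, except for the term $j=0$, which contributes $-\tau$. Hence
$$
|\zeta_f(q)-\zeta_f(p)+\tau|\le C\theta^N<\alpha/8,
$$
provided $N$ is large enough.

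Now choose $\cV$ open and $Y$ compact, both small, with $Y$ disjoint from the diagonal. Let $Y'=(f_0^{-m}\times f_0^{-m})(Y)$. By continuity, we may arrange that for all $g\in\cV$ and $(x,y)\in Y'$:
\begin{enumerate}
\item[(i)] $\sup\|D^2g\|\le K$ and $|h_g(y)-h_g(x)|\le2\rho$;
\item[(ii)] for $-N\le j<0$, the segment joining $h_g(f_0^j(x))$ to $h_g(f_0^j(y))$ misses the support of $X$;
\item[(iii)] $|\zeta_g(h_g(y))-\zeta_g(h_g(x))+\tau|<\alpha/8$ and $\dist(\tau,E^{uu}(x))\ge\alpha$.
\end{enumerate}

The set \eqref{eq.badset} is closed in $\cV$. Fix $g\in\cV$, and let $I$ be a small interval around $0$ such that $g_s\in\cV$ for all $s\in I$. Say that $s\in I$ \emph{links} a pair $(x,y)\in Y'$ if
$$
d^{uu}_{g_s}(h_{g_s}(x),h_{g_s}(y))\le\delta.
$$
If $g_s$ belongs to \eqref{eq.badset}, then $s$ links some pair. So it suffices to prove that the set of $s\in I$ that link some pair has zero Lebesgue measure.

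\smallskip
\emph{Step 2: comparing two linked pairs.} Suppose that $s$ links $(x,y)$ and $s'$ links $(x',y')$, where $x,x'$ lie in one $n$-cell and $y,y'$ lie in one $n$-cell. Put $\sigma=|s-s'|$. We claim that
\begin{equation}\label{eq.claim}
\sigma\le CKn\theta^n .
\end{equation}

Write
$$
p_j=h_{g_s}(f_0^j(x)),\qquad q_j=h_{g_s}(f_0^j(y)),\qquad u_j=q_j-p_j,
$$
and define $p'_j,q'_j,u'_j$ in the same way from $s',x',y'$. By (A1) and (A2), replacing $x'$ with $x$ moves $p'_j$ by at most $C\theta^{n-|j|}$ for $|j|\le n$, and similarly for $q'_j$. Together with Lemma~\ref{l.response}, this gives, if $I$ is small enough,
\begin{equation}\label{eq.orbits}
|p_j-p'_j|+|q_j-q'_j|\le C\sigma+C\theta^{n-|j|}\quad\text{for }|j|\le n
\end{equation}
and, in view of (iii),
\begin{equation}\label{eq.push}
|u'_0-u_0+(s'-s)\tau|\le\tfrac\alpha4\sigma+C\theta^n .
\end{equation}

By (i) and (A4), we have $|u_j|,|u'_j|\le C\rho$ for all $j\le0$. For $-n\le j<0$ define
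$$
M_j=\int_0^1Dg_s(p_j+au_j)\,da,\qquad
M'_j=\int_0^1Dg_{s'}(p'_j+au'_j)\,da.
$$
Then $u_{j+1}=M_ju_j$ and $u'_{j+1}=M'_ju'_j$. Since $\rho$ is small, both segments of integration lie within $2\delta$ of $f_0^j(x)$. So, by (A3), Lemma~\ref{l.cones} applies to these matrices along the orbit of $x$. Let $F$ and $F'$ be the subspaces it defines.

By (iii) and part (1) of that lemma, $\dist(\tau,F)\ge\alpha/2$. Hence \eqref{eq.push} yields
\begin{equation}\label{eq.lower}
\dist(u'_0-u_0,F)\ge\tfrac\alpha4\sigma-C\theta^n .
\end{equation}
On the other hand, (A4) shows that part (3) of the lemma applies to $u_{-n}$ and to $u'_{-n}$. So $u_0$ and $u'_0$ make angles at most $C\theta^n$ with $F$ and $F'$, respectively. As both have length at most $2\rho$,
\begin{equation}\label{eq.upper}
\dist(u'_0-u_0,F)\le C\rho\,\big(\theta^n+\angle(F,F')\big).
\end{equation}

It remains to estimate the last angle. We have $Dg_s(z)=Dg(z+sX(z))(\id+sDX(z))$. So $Dg_s-Dg_{s'}$ vanishes outside the support of $X$, and it has norm at most $C(K+1/\rho)\sigma$ everywhere. Using (i), (ii) and \eqref{eq.orbits},
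$$
\|M_j-M'_j\|\le CK\big(\sigma+\theta^{n-|j|}\big)+
\begin{cases}0&\text{if }|j|\le N,\\ C\sigma/\rho&\text{if }|j|>N.\end{cases}
$$
Part (2) of Lemma~\ref{l.cones} then gives
$$
\angle(F,F')\le CK\sigma+CKn\theta^n+C\theta^N\sigma/\rho.
$$
Substituting this into \eqref{eq.upper} and comparing with \eqref{eq.lower}, we get
$$
\tfrac\alpha4\sigma\le C(K\rho+\theta^N)\,\sigma+CKn\theta^n .
$$
The constant $C$ depends only on $f_0$. So we may have fixed $N$ at the outset with $C\theta^N<\alpha/16$, and $m$ in Step~1 with $CK\rho<\alpha/16$. This proves \eqref{eq.claim}.

\smallskip
\emph{Step 3: counting.} The set $f_0^{-m}(G)$ is thin, so $Y'$ is covered by $O(e^{4\kappa n})$ products of two $n$-cells. By \eqref{eq.claim}, the parameters that link a pair in one such product form a set of diameter at most $CKn\theta^n$. Thus the set of all linking parameters has outer measure
$$
O(ne^{4\kappa n}\theta^n)=O(ne^{-\kappa n}).
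$$
Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main.C}}

The space $\cZ$ is second countable, so it is covered by countably many of the neighborhoods $\cV\times Y$ in Lemma~\ref{l.local}. Hence its projection to $\cU\cap\Diff^\infty(\TT^d)$ is meager.

Let $\cU(G,l)$ be the set of $f\in\cU$ for which there are no $x,y\in G$ with
$$
d(x,y)\ge1/l\quad\text{and}\quad d^{uu}_f(h_f(x),h_f(y))\le l.
$$
This set is $C^1$-open, by compactness of $G$ and continuity of the strong-unstable leaves. We have just seen that it contains a dense subset of $\cU\cap\Diff^\infty(\TT^d)$. Since smooth maps are $C^r$-dense, its intersection with $\Diff^r(\TT^d)$ is open and dense in $\cU\cap\Diff^r(\TT^d)$. Define $\cR^r$ to be the set of $C^r$ maps that belong to $\cU(G,l)$ for all $l\ge1$ and all $G$ in the family of Lemma~\ref{l.thin}.

Let $f\in\cR^r$, and let $\mu$ be ergodic with $h_\mu(f)<\kappa$. If $\mu$ is atomic, then its $u$-entropy vanishes by (U1). Otherwise, Lemma~\ref{l.thin} applies to $(h_f^{-1})_*\mu$. So $\mu$ gives full mass to an increasing union of sets $h_f(G)$, each of which meets every leaf of $\cF^{uu}_f$ in at most one point. The union has the same property, and (U2) gives $h_\mu(f,\cF^{uu})=0$. This proves Theorem~\ref{main.C}.

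\section{Frozen potentials}\label{s.frozen}

\subsection{Proof of Theorem~\ref{main.D}}

Let $b(f)$ be the maximum of $\int\psi\,d\mu$ over the invariant probability measures of $f$. By (A1), it is a continuous function of $f\in\cU$. We claim that there are $\eta>0$ and a neighborhood $\cU'\subset\cU$ of $f_0$ such that, for every $f\in\cU'$ and every $f$-invariant $\mu$,
\begin{equation}\label{eq.nearmax}
\int\psi\,d\mu\ge b(f)-\eta\quad\Longrightarrow\quad h_\mu(f)<\kappa .
\end{equation}
Otherwise, there would be $f_n\to f_0$ and $f_n$-invariant measures $\mu_n$, with entropy at least $\kappa$, such that $\int\psi\,d\mu_n\to b(f_0)$. Any accumulation point of $(h_{f_n}^{-1})_*\mu_n$ would be a maximizing measure for $f_0$. By upper semi-continuity its entropy would be at least $\kappa$, contrary to the hypothesis.

All maps in $\cU$ have the same topological entropy $H$. Put $\beta_0=H/\eta$. Let $f\in\cR^r\cap\cU'$ and $\beta\ge\beta_0$, and let $\mu$ be an ergodic equilibrium $u$-state of $\beta\psi$. Comparing it with a maximizing measure,
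$$
\beta\,b(f)\le h_\mu(f,\cF^{uu})+\beta\int\psi\,d\mu\le H+\beta\int\psi\,d\mu .
$$
So \eqref{eq.nearmax} applies to $\mu$, and Theorem~\ref{main.C} gives $h_\mu(f,\cF^{uu})=0$. The first inequality now shows that $\mu$ is maximizing, and that the maximum of \eqref{eq.variational} for $\beta\psi$ equals $\beta\,b(f)$.

By ergodic decomposition, every equilibrium $u$-state of $\beta\psi$ is maximizing. Conversely, every maximizing measure attains the value $\beta\,b(f)$, because the $u$-entropy is non-negative. This proves Theorem~\ref{main.D}.

\subsection{Proof of Theorem~\ref{main.A}(c)}

By a \emph{horseshoe} we mean a transitive, locally maximal, hyperbolic Cantor set. The map $f_0$ has one, since it has transverse homoclinic points. Passing to a subshift of finite type generated by two long loops, we obtain a horseshoe $\Gamma$ whose topological entropy is less than $\kappa$.

Let $Q$ be a compact neighborhood of $\Gamma$ contained in the interior of an isolating neighborhood. For $f$ near $f_0$, the maximal invariant set of $f$ in $Q$ is the horseshoe $h_f(\Gamma)$. Choose a smooth function $\psi\le0$ that vanishes exactly on $Q$. For $f$ near $f_0$, the maximizing measures of $\psi$ are the invariant measures of $h_f(\Gamma)$. Thus Theorem~\ref{main.D} applies, and $\phi=\beta_0\psi$ is as required. The proof of Theorem~\ref{main.A} is complete.

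\begin{remark}
Freezing is not caused by flat points. Let $z$ be a fixed point of $f_0$, and $\psi(x)=\sum_i\cos2\pi(x_i-z_i)$. The only maximizing measure for $f_0$ is $\delta_z$, so Theorem~\ref{main.D} applies. For each large $\beta$ and generic $f$ near $f_0$, the unique equilibrium $u$-state of $\beta\psi$ given by Theorem~\ref{main.A}(a) is therefore a maximizing measure, with zero $u$-entropy.
\end{remark}

\section{An open set of examples derived from Anosov}\label{s.example}

If one does not ask for transitivity, finiteness can fail for a much simpler reason, and on a whole open set.

\begin{proposition}
There are $\phi\in C^\infty(\TT^2\times S^2)$ and a non-empty $C^1$-open set of partially hyperbolic diffeomorphisms, each of which has uncountably many ergodic equilibrium $u$-states for $\phi$.
\end{proposition}

\begin{proof}
Let $g_2$ be a diffeomorphism of $S^2$ with a horseshoe, and $A$ be a hyperbolic automorphism of $\TT^2$ with unstable eigenvalue $\lambda>\sup\|Dg_2\|$. Following Smale~\cite{Sma67}, deform $A$ along its stable lines to a diffeomorphism $g_1$ with a source $z$, keeping the derivative along those lines smaller than $\lambda$. Then $g_1\times g_2$ is partially hyperbolic, with a one-dimensional bundle $E^{uu}$ tangent to the first factor.

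Choose an open disk $B$ in the basin of the source such that $z\in B$ and $g_1^{-1}(\bar B)\subset B$. Put $U=B\times S^2$. Let $B'$ be a much smaller disk around $z$. For $f$ close to $g_1\times g_2$, we have $f^{-1}(\bar U)\subset U$, and the invariant set $\Sigma=\bigcap_{n\ge0}f^{-n}(U)$ lies in $B'\times S^2$ and contains a horseshoe. Points of $U\setminus\Sigma$ leave $U$ forever. So every ergodic measure either is carried by $\Sigma$ or gives zero mass to $U$.

Fix a small $c>0$, and let $\Lambda$ bound $\|Df\|$ for all these maps. Two distinct points on a strong-unstable leaf have iterates whose leaf distance lies in $[c,\Lambda c]$. The projections of those iterates to $\TT^2$ are at least $c/2$ apart. If $B'$ was chosen with diameter less than $c/2$, it follows that $\Sigma$ meets each leaf at most once. By (U2), all invariant measures on $\Sigma$ have zero $u$-entropy.

Take $\phi$ supported in $U$ and equal on $B'\times S^2$ to a constant larger than the topological entropy of all these maps. Then the equilibrium $u$-states of $\phi$ are exactly the invariant measures carried by $\Sigma$.
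\end{proof}

\appendix

\section{Two estimates for Anosov diffeomorphisms}

\subsection{Proof of Lemma~\ref{l.cones}}

Represent the subspaces near $E^{uu}(z)$ as graphs of linear maps $E^{uu}(z)\to E^{cs}(z)$, and use a metric adapted to the domination. Let $D(z)$ be the set of such maps with norm at most $a$, where $a$ is small enough that their graphs are within angle $\alpha/4$ of $E^{uu}(z)$.

The derivative $Df_0(z)$ induces a linear contraction $D(z)\to D(f_0(z))$, uniformly in $z$. So, if $\varepsilon_0$ is small, every matrix within $\varepsilon_0$ of $Df_0(z)$ induces a map $D(z)\to D(f_0(z))$ that contracts by a factor $\theta<1$ and depends on the matrix in a uniformly Lipschitz way. Part (1) is immediate. Part (2) follows by replacing the matrices $M_j$ with $M'_j$ one at a time. For part (3), reduce $\varepsilon_0$ so that every vector within angle $\varepsilon_0$ of $E^{uu}(z)$ lies on the graph of some element of $D(z)$, and use the contraction. \qed

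\subsection{Proof of Lemma~\ref{l.response}}

Put $z_j(s)=h_{g_s}(f_0^j(x))$ and $z_j=z_j(0)$. By hyperbolicity, the operator
$$
(w_j)_j\mapsto\big(w_{j+1}-Dg(z_j)w_j\big)_j
$$
is invertible on the space of bounded two-sided sequences in $\RR^d$, and its inverse has norm at most $C$. A direct computation shows that it sends $(\zeta_g(z_j))_j$ to $(Dg(z_j)X(z_j))_j$.

For $s\ne s'$, the bounded sequence $w_j=(z_j(s')-z_j(s))/(s'-s)$ satisfies
$$
w_{j+1}-A_jw_j=\frac{g_{s'}(z_j(s))-g_s(z_j(s))}{s'-s},
$$
where $A_j$ is the average of $Dg_{s'}$ over the segment from $z_j(s)$ to $z_j(s')$. As $s,s'\to0$, the matrices $A_j$ tend to $Dg(z_j)$ and the right hand side tends to $Dg(z_j)X(z_j)$, uniformly in $j$ and $x$. Hence $w_0\to\zeta_g(z_0)$, uniformly in $x$. \qed

\end{document}
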